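\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\def\demo#1{\medskip\noindent{\bf#1\enspace}}
\def\done{\hfill$\square$\medskip}
\def\calT{{\mathcal T}}
\def\calC{{\mathcal C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}

\begin{document}

\title{Hearing the size of the tiles: spectral rigidity of substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the continuous spectrum of an irreducible non-Pisot
substitution tiling space determines the lengths of its tiles, up to
known conjugacies and a finite ambiguity. If the stretching factor is
neither a Salem number nor a proper power, there is no ambiguity: any
two choices of tile lengths give flows that are topologically conjugate
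or have mutually singular continuous spectra. Substitutions of this kind
with multiplicatively independent stretching factors always have
mutually singular continuous spectra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a primitive substitution on $d\ge2$ letters. Let $M$ be
its matrix, whose column $a$ is the population vector of $\sigma(a)$,
and let $\theta$ be the Perron--Frobenius eigenvalue. We call $\sigma$
\emph{irreducible} if the characteristic polynomial of $M$ is
irreducible over $\Q$. An irreducible substitution is \emph{Pisot} if
its second largest eigenvalue has modulus less than $1$, and
\emph{Salem} if that modulus equals $1$.

A positive function $f$ on the alphabet turns each sequence in the
subshift of $\sigma$ into a tiling of the line. These tilings and their
translates form the tiling space $\calT_f$, on which translation is a
minimal and uniquely ergodic flow. We write $L$ for the row vector of
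tile lengths, and put $L_0=\lim\theta^{-n}LM^n$. The lengths $L_0$ give
a self-similar tiling space $\calT_0$.

Each $u\in L^2(\calT_f)$ has a spectral measure $m_u$ on $\R$. The
\emph{continuous spectrum} of $\calT_f$ is the non-atomic part of the
maximal spectral type. We call two flows \emph{spectrally disjoint} if
their continuous spectra are mutually singular. If one of them is weakly
mixing, this rules out unitary equivalence, measurable isomorphism,
nontrivial common factors, and all joinings but the product. It also
makes the continuous parts of their diffraction measures mutually
singular \cite{Dw}.

Clark and Sadun \cite{CS} asked how the dynamics of $\calT_f$ depends on
$f$. They proved \cite[Theorem 3.1]{CS} that length vectors $L$ and $L'$
give topologically conjugate flows if
\begin{equation}\label{CS}
\lim_{n\to\infty}\,(LM^{n+j}-L'M^n)=0\quad\text{for some }j\in\Z .
\end{equation}
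For a Pisot substitution, this leaves only the overall scale. For the
other irreducible substitutions it leaves a continuum of cases, and the
point spectrum cannot tell them apart: it is trivial for all $L$ outside
a countable union of proper subspaces \cite[Theorem 2.7]{CS}. We show
that the continuous spectrum does tell them apart.

\begin{thm}\label{dichotomy}
Let $\sigma$ be irreducible and neither Pisot nor Salem, and suppose
that $\theta$ is not a proper power in $\Q(\theta)$. Let $f$ and $g$ be
any two choices of tile lengths. Then either \eqref{CS} holds, so that
$\calT_f$ and $\calT_g$ are topologically conjugate, or $\calT_f$ and
$\calT_g$ are spectrally disjoint.
\end{thm}

When $\calT_f$ is weakly mixing, it follows that topological conjugacy,
measurable isomorphism and unitary equivalence are all equivalent to
\eqref{CS}. No genericity or Diophantine condition is placed on the
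lengths.

Theorem \ref{dichotomy} comes from a result that compares two different
substitutions and allows Salem numbers. For $\gamma\in\R$ and
$x\in\calT_0$, define the \emph{coincidence function}
\[
c(\gamma)=\lim_{n\to\infty}\bigl(\text{fraction of $\R$ covered by tiles
common to $x$ and $x-\theta^n\gamma$}\bigr).
\]
The fraction is independent of $x$ and nondecreasing in $n$. Primes will
mark the data of a second tiling space.

\begin{thm}\label{main}
Let $\sigma$ and $\sigma'$ be irreducible and not Pisot, with arbitrary
tile lengths $f$ and $g$. If $\calT_f$ and $\calT'_g$ are not spectrally
disjoint, then:
\begin{enumerate}
\item $\theta^k=\theta'^{\,l}$ for some $k,l\ge1$, and $c=c'$.
\item The alphabets have the same size, and there is $A\in GL_d(\Q)$ with
\[
AM^k=M'^{\,l}A\qquad\text{and}\qquad\lim_{n\to\infty}(L-L'A)M^n=0 .
\]
\item Up to left multiplication by powers of $M'$, the matrix $A$ lies
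in a finite set that depends only on $\sigma$ and $\sigma'$.
\end{enumerate}
\end{thm}

For weakly mixing flows whose matrices have all their eigenvalues
outside the unit circle, conditions (1) and (2) are also sufficient
(Proposition \ref{converse}).

The known necessary conditions for equivalence of these flows start from
a homeomorphism \cite{BD,CS,JS}. Work on their continuous spectrum has
concerned one flow at a time. Bufetov and Solomyak studied its modulus
of continuity \cite{BS1}, Marshall-Maldonado and Solomyak did so in the
Salem case \cite{MS}, and Baake, Frank, Grimm and Robinson proved
singularity of the diffraction in a non-Pisot example \cite{BFGR}; see
the survey \cite{BS2}. Son \cite{Son} determined the self-joinings of
certain two-letter tiling flows. Mutual singularity of spectra has been
proved for sums of digits and for substitutions of constant length
\cite{Ka,Q}, and for powers of some rank one maps \cite{ALR}. Part (1)
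of Theorem \ref{main} is a spectral form of Cobham's theorem, whose
version for primitive substitutions is due to Durand \cite{D}.

In Section 2 we magnify a spectral measure near one frequency, in the
spirit of Hochman and Shmerkin \cite{HS}. A common piece of two spectra
yields two functions, on the two self-similar tilings, with exactly the
same autocorrelation. We use orthogonal polynomials to turn this into an
identity between the pair frequencies of the tilings.

In Section 3 we compute the limits of pair frequencies along the
sequences $\theta^n\gamma$. The tool is Solomyak's method of overlaps
\cite{S}, where the densities defining $c$ first appear. In Section 4 we
compare these limits for two tilings, much as weak limits of powers are
compared in \cite{St}, and prove the theorems.

Irreducibility is essential to our proofs, so substitutions of constant
length are not covered. For Salem substitutions we do not identify the
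finite set in Theorem \ref{main}.

\section{Pattern-equivariant functions}

From now on all substitutions are irreducible and not Pisot. The entries
$\ell_a$ of $L_0$ are then linearly independent over $\Q$. We put
$\Gamma=L_0\Z^d$, so that $\Q\Gamma$ is one-dimensional over
$\Q(\theta)$. For $0\ne v\in\Q^d$, any $d$ consecutive vectors $M^nv$
are linearly independent. Powers of $\sigma$ are irreducible, because
$\theta$ strictly dominates its conjugates. By recognizability
\cite{M}, each tiling is uniquely divided into supertiles of order $n$,
and $\sigma$ induces a measure-preserving homeomorphism of $\calT_0$.

We write $e(t)=\exp(2\pi it)$ and $\hat\psi(z)=\int e(-zt)\,d\psi(t)$.
The letter $C$ denotes constants that may change from line to line. The
following is a twisted version of a notion of Kellendonk \cite{Ke}.

\demo{Definitions.} Let $\chi$ be a unitary character of $\R$, not
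necessarily continuous. A \emph{$\chi$-equivariant function of range
$R$} is a family of continuous functions $F_x:\R\to\C$, one for each
tiling $x$, such that
\[
F_y(t+\gamma)=\chi(\gamma)F_x(t)
\]
whenever $x-t$ and $y-t-\gamma$ have the same tiles meeting $[-R,R]$.
The mean value over $s$ of $F_x(s+t)\overline{F_x(s)}$ does not depend
on $x$. We write it as
\[
K_F(t)=\int e(st)\,dm_F(s),\qquad\text{and put }\ \|F\|^2=K_F(0).
\]
If $\psi$ is a compactly supported complex measure, then $\psi*F$ is
equivariant and $m_{\psi*F}=|\hat\psi|^2m_F$. We call $F\ne0$ a
\emph{plane wave} if $m_F$ is concentrated at one point, and
\emph{nondegenerate} otherwise. A function $u$ on a tiling space is
\emph{local} if $u(x-t)$ is equivariant for the trivial character. Local
functions are dense in $L^2$.

Fix a patch that extends at least $R$ on each side of a marked vertex,
and cut each tiling in $\calT_0$ at the marked vertices of all
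occurrences of this patch. The pieces are called \emph{$R$-blocks}. They
have finitely many types $i$, of lengths $\ell_i$. Let
$\eta_{ij}(\gamma)$ be the number, per unit length, of points $p$ such
that a block of type $i$ starts at $p$ and one of type $j$ starts at
$p+\gamma$.
\medskip

The support of $\eta_{ij}$ is locally finite, and its sums over unit
intervals are uniformly bounded. If two tiles of the same type are
$\gamma$ apart, then $\theta^n\gamma$ is a sum of block lengths for all
large $n$. Hence the population vectors of the blocks span $\R^d$, and
two of the $\ell_i$ are incommensurable.

Let $F$ have range at most $R$. On a block of type $i$ starting at $p$
we have $F_x(t)=\chi(p)G_i(t-p)$, for a \emph{block function} $G_i$
supported in $[0,\ell_i]$. Thus $\|F\|^2$ is comparable to
$\sum\|G_i\|_2^2$, and
\begin{equation}\label{corr}
K_F(t)=\sum_{i,j}\sum_\gamma\eta_{ij}(\gamma)\chi(\gamma)
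\int G_j(s+t-\gamma)\overline{G_i(s)}\,ds .
\end{equation}
We put $E_\gamma(z)=\chi(\gamma)e(-z\gamma)-1$, and abbreviate
$E_{\ell_i}$ and $E_{\ell_a}$ to $E_i$ and $E_a$.

\begin{lem}\label{eval}
Let $F\neq0$ be $\chi$-equivariant of range $R$ on $\calT_0$.
\begin{enumerate}
\item If $m_F$ is concentrated at $s_0$, then $\chi(\gamma)=e(s_0\gamma)$
whenever some patch of radius $R$ occurs twice in a tiling with
displacement $\gamma$.
\item If $F$ is nondegenerate and $R_1>0$, then for all $z\in\C$ outside
a discrete set there is $C_z$ such that
\[
|\hat\psi(z)|\le C_z\|\psi*F\|
\]
for all complex measures $\psi$ on $[-R_1,R_1]$. In particular
$\psi*F\ne0$ when $\psi\ne0$, and $m_F$ has infinite support.
\end{enumerate}
\end{lem}

\demo{Proof.} In case (1), the equivariant function
$F(\cdot+t)-e(s_0t)F$ has norm zero, so it vanishes. Thus
$F_x(t)=F_x(0)e(s_0t)\ne0$, and the claim follows from equivariance.

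For (2), use $(R+2R_1)$-blocks. At a cut point $p$,
\[
(\psi*F_x)1_{(-\infty,p)}-\psi*(F_x1_{(-\infty,p)})=\chi(p)\tau(\cdot-p),
\]
where $\tau$ has compact support and does not depend on $p$. Subtracting
these identities at the two ends of a block, we find that the block
functions of $\psi*F$ have transforms
\begin{equation}\label{cut}
\hat\psi\,\hat G_i+\hat\tau E_i .
\end{equation}
So passing from $F$ to $\psi*F$ multiplies the entire functions
$W_{ij}=\hat G_iE_j-\hat G_jE_i$ by $\hat\psi$, and
$|\hat\psi(z)W_{ij}(z)|\le C_z\|\psi*F\|$.

This proves the claim unless every $W_{ij}$ vanishes identically. In
that case, convolve $F$ with the measure whose transform is $E_j$. Since
$\hat G_iE_j=\hat G_jE_i$, the resulting sum over blocks telescopes to
zero. So $m_F$ is carried by the common zeros of the $E_j$. There is at
most one such zero, because two block lengths are incommensurable.
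\done

Formula \eqref{corr} blurs the pair frequencies $\eta_{ij}$ by a
continuous kernel. The next proposition replaces this kernel by one that
is nearly finitely supported.

\demo{Definition.} A function $P:\R\to\C$ is \emph{admissible} for
$(\calT_0,\chi)$, with constant $C$, if $P(0)=1$ and, for a fixed system
of $4$-blocks,
\begin{equation}\label{adm}
P(t)=\chi(t)\sum_{i,j}\ \sum_{|w|\le C}\kappa_{ij}(w)\,\eta_{ij}(t-w),
\end{equation}
where $|\kappa_{ij}|\le C$ and, for each $\epsilon>0$, at most
$C\epsilon^{-4}$ real numbers $w$ satisfy $|\kappa_{ij}(w)|>\epsilon$.

\begin{prop}\label{sharp}
Let $F$ and $F'$ be nondegenerate equivariant functions of range $3$ on
$\calT_0$ and $\calT_0'$, with characters $\chi$ and $\chi'$. If
$m_F=m_{F'}$, then some function $P$ is admissible for both
$(\calT_0,\chi)$ and $(\calT'_0,\chi')$. The constant depends only on
the two tiling spaces. The same constant and the same block words serve
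if the tile lengths are multiplied by factors in a compact subset of
$(0,\infty)$.
\end{prop}

\demo{Proof.} We first show that, for arbitrarily large $k$, there are
smooth functions $\psi_1,\dots,\psi_{k-1}$ supported in $[-1,1]$ whose
transforms are orthonormal in $L^2(m_F)$ and satisfy
\begin{equation}\label{weyl}
\int s^2|\hat\psi_r(s)|^2\,dm_F(s)\le9k^2 .
\end{equation}
Take a smooth $\psi\ne0$ supported in $[-1,1]$ whose transform vanishes
at the positive integers, and let $q_N(s)=(s-1)\cdots(s-N)$. If $p$ is a
polynomial of degree at most $N$, then $\hat\psi p/q_N$ is the transform
of a smooth function supported in $[-1,1]$. By Lemma \ref{eval}, the
measure $|\hat\psi/q_N|^2m_F$ defines a norm on these polynomials. Let
$p_N$ be its monic orthogonal polynomial of degree $N$. Its zeros
$s_1,\dots,s_N$ are real and simple, and we order them by modulus.

Since $p_N$ has the least norm among monic polynomials of degree $N$,
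\[
\|\hat\psi p_N/q_N\|_{L^2(m_F)}\le\|\hat\psi\|_{L^2(m_F)} .
\]
Apply Lemma \ref{eval} at a point $z$ with $\operatorname{Im}z\ge1$ and
$\hat\psi(z)\ne0$. With constants independent of $N$, we get
\[
\prod_{k\le N}|z-s_k|\le C|q_N(z)|\le C\,2^NN!\,.
\]
Each factor on the left is at least $1$. So for any $k_0$, and for $N$
large, there is $k\ge k_0$ with $|s_k|\le3k$. The polynomials of degree
at most $N-2$ that vanish at $s_{k+1},\dots,s_N$ form a space of
dimension $k-1$. Gauss quadrature at the zeros of $p_N$ is exact up to
degree $2N-1$, so $\|sp\|\le3k\|p\|$ on this space. An orthonormal basis
gives \eqref{weyl}.

Let $P_k$ be the average over $r$ of $K_{\psi_r*F}$. It depends only on
$m_F$, so it is the same for $F'$. If $G_{r,i}$ are the block functions
of $\psi_r*F$, then by \eqref{corr}, $P_k$ has the form \eqref{adm} with
kernel $\overline{\chi}\,\kappa^k_{ij}$, where
\[
\kappa^k_{ij}(w)=\frac1{k-1}\int\sum_rG_{r,j}(s+w)\overline{G_{r,i}(s)}\,ds .
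\]
With constants that depend only on the blocks, we have
\[
|\kappa^k_{ij}|\le C,\qquad\int|\kappa^k_{ij}|^2\le\frac Ck,\qquad
|\kappa^k_{ij}(w)-\kappa^k_{ij}(w')|\le C\sqrt{k|w-w'|}.
\]
For the second bound, orthonormality shows that the kernel
$\sum_rG_{r,j}(t)\overline{G_{r,i}(s)}$ has squared $L^2$ norm at most
$Ck$; now use the Cauchy--Schwarz inequality. For the third,
\eqref{weyl} shows that the derivative of $G_{r,j}$ has $L^2$ norm at
most $Ck$ inside the block. Hence $\sup|G_{r,j}|^2\le Ck$, and
translation by $t$ changes $G_{r,j}$ by at most $C(k^2t^2+k|t|)^{1/2}$
in $L^2$.

Let $k\to\infty$ along an ultrafilter, and take pointwise limits. The
sum \eqref{adm} is finite for each $t$, so it passes to the limit. Each
point at which the limiting kernel has modulus greater than $\epsilon$
is the center of an interval of length $\epsilon^2/(Ck)$ on which
$|\kappa_{ij}^k|>\epsilon/2$. For finitely many points these intervals
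are eventually disjoint. The $L^2$ bound therefore allows at most
$C\epsilon^{-4}$ such points.
\done

We now explain where such pairs $F,F'$ come from.

\demo{Definition.} Let $u$ be a local function on $\calT_f$, and let
$\psi$ be smooth and supported in $[-1,1]$. For $\omega\in\R$ and for
$r$ larger than the range of $u$, a \emph{magnification} of $u$ at
$(\omega,r)$ with filter $\psi$ is a constant multiple of
\[
t\longmapsto\int\psi(t-s)\,e(-\omega rs)\,u(x-rs)\,ds .
\]
For a chosen $n$, we regard it as a function of the tiling with lengths
$LM^n/r$ that is obtained by shrinking the supertiles of $x$ of order
$n$. It is equivariant of range $2$. Its spectral measure is
$|\hat\psi|^2\tilde m_u$, where the tilde denotes the image under
$s\mapsto r(s-\omega)$, multiplied by a normalizing constant.

\begin{lem}\label{compact}
Let $F_k$ be magnifications of local functions $u_k$ at
$(\omega_k,r_k)$, with $n_k\to\infty$ and $\theta^{n_k}/r_k\to\rho>0$.
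Suppose that $\int(1+s^2)\,dm_{F_k}$ is bounded. Then a subsequence
converges to a $\chi$-equivariant function $F$ of range $3$ on the
tiling space with lengths $\rho L_0$. Along this subsequence
$m_{F_k}\to m_F$ weakly, and
\begin{equation}\label{char}
\chi(\rho L_0v)=\lim_k e(-\omega_kLM^{n_k}v),\qquad v\in\Q^d .
\end{equation}
\end{lem}

\demo{Proof.} The tile lengths converge to $\rho L_0$. Since $L_0$ is
injective on $\Q^d$, a diagonal argument defines $\chi$ on
$\rho\Q\Gamma$ by \eqref{char}, and we extend it to $\R$. Every patch
has positive frequency, so the hypothesis bounds the $F_k$ in $H^1$ on
unit intervals. Apply the Arzel\`a--Ascoli theorem along one sequence of
tiles with a vertex at $0$. The limit is equivariant, and so extends to
all tilings. Autocorrelations are finite sums of integrals over patches,
so they converge.
\done

It remains to choose the frequencies and scales. Write $B(\omega,r)$ for
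the closed interval of radius $r$ about $\omega$. We call $\omega$
\emph{typical} for a finite measure $m$ if, as $r\to0$, the ratio
$m(B(\omega,r))/r$ is bounded below and the proportion of
$m(B(\omega,r))$ due to atoms tends to zero. By the differentiation
theorem, almost every point for the continuous part of $m$ is typical.

\begin{lem}\label{select}
Let $m$ and $\nu$ be finite measures on $\R$. Let $\omega$ be typical for
$m$, and suppose that
$\limsup_{r\to0}\nu(B(\omega,r))/m(B(\omega,r))<\delta$. Tildes denote
images under $s\mapsto\theta^n(s-\omega')$, multiplied by a common
positive constant.
\begin{enumerate}
\item Put $h(s)=s^2(1+s^2)^{-3}$. For infinitely many $n$ we can choose
$\omega'$ and the constant so that
\begin{gather*}
\tilde m\{1\le|s|\le\theta\}\ge1,\qquad \tilde m\{|s|\le\tfrac14\}\ge1/C,\\
\int h\,d(\tilde m+\tilde\nu/\delta)\le C .
\end{gather*}
\item Let $0<\alpha<1$ and $N\ge5/\alpha$. For every large $n$ we can
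choose $\omega'\in B(\omega,\theta^{-(1-\alpha)n})$ and the constant so
that
\[
\tilde m[-1,1]=1,\qquad\int(1+s^2)^{-N}d(\tilde m+\tilde\nu/\delta)\le C .
\]
\end{enumerate}
The constant $C$ depends only on $\theta$, $\alpha$ and $N$.
\end{lem}

\demo{Proof.} (1) The numbers $\theta^{2n}m(B(\omega,\theta^{-n}))$,
$n\in\Z$, tend to infinity with $n$. Choose a large $n_0$ at which they
reach a record value, and put $B=B(\omega,\theta^{-n_0})$. Then
$m(B(\omega,\theta^{j-n_0}))\le\theta^{2j}m(B)$ for all $j\ge0$.

For $\omega'\in B$, let $a(\omega',n)$ be the $m$-measure of the set of
$s\in B$ such that
\[
1\le\theta^n|s-\omega'|<\theta\quad\text{and}\quad
m(B(s,\theta^{-n}/4))\le m(B(\omega',\theta^{-n}/4)).
\]
This set is covered by boundedly many of the intervals
$B(s,\theta^{-n}/4)$ centered in it. Hence
$a(\omega',n)\le Cm(B(\omega',\theta^{-n}/4))$. Each pair of distinct
points of $B$ satisfies these conditions, in at least one order, for
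some $n\ge n_0-C$. The diagonal has small mass, so
\[
\sum_{n\ge n_0-C}\int_Ba(\omega',n)\,dm(\omega')\ge m(B)^2/4 .
\]
On the other hand, for $\omega'\in B$,
\[
\sum_{n\ge n_0-C}h(\theta^n(s-\omega'))\le C(1+\theta^{n_0}|s-\omega|)^{-4}.
\]
By the choice of $n_0$, the integral of the right side against
$m+\nu/\delta$ is at most $Cm(B)$. Here points far from $\omega$
contribute $O(\theta^{-4n_0})=o(m(B))$. So for some pair $(\omega',n)$
we have $a(\omega',n)>0$ and
\[
\int h(\theta^n(s-\omega'))\,d(m+\nu/\delta)(s)\le Ca(\omega',n).
\]
Normalize by dividing by $a(\omega',n)$.

(2) We have $m(B(\omega,r))\ge r^2$ for small $r$. By the pigeonhole
principle there is $r$ between $\theta^{-(1-\alpha/2)n}$ and
$\theta^{-(1-\alpha)n}/4$ with $m(B(\omega,4r))\le Cm(B(\omega,r))$.
Integrate the two quantities in (2), before normalization, with respect
to Lebesgue measure on $\omega'\in B(\omega,2r)$. The first gives at
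least $\theta^{-n}m(B(\omega,r))$. The second gives at most
\[
C\theta^{-n}\bigl(m(B(\omega,4r))+o(\theta^{-2n})\bigr)\le
C\theta^{-n}m(B(\omega,r)),
\]
since $(\theta^nr)^{1-2N}\le\theta^{-4n}$. So some $\omega'$ works.
\done

Fix a smooth $\psi_0$, supported in $[-1,1]$, whose transform has no
zeros in $[-\theta,\theta]$. The filter $\psi_0'$ removes the center of
the frequency window, which keeps us away from plane waves.

\begin{lem}\label{nondeg}
Let $F_k$ be magnifications of $u_k$ with filter $\psi_0'$, chosen by
applying Lemma \ref{select}(1) to $m_{u_k}$. Then Lemma \ref{compact}
applies, and every limit $F$ is nondegenerate.
\end{lem}

\demo{Proof.} The bound on $\int h\,d\tilde m$ gives compactness, and
$m_F$ charges $\{1\le|s|\le\theta\}$. Suppose that $m_F$ is concentrated
at a point $s_0$, necessarily nonzero.

Magnify at the same frequencies and scales with filter $\psi_0$, now
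normalized so that $\tilde m_{u_k}[-\theta,\theta]=1$. A subsequence
converges to a function $F^0$ with the same character. The measure
$s^2m_{F^0}$ is a multiple of $m_F$, possibly zero, so $m_{F^0}$ is
carried by $\{0,s_0\}$. It charges $0$. This is clear if the multiple is
zero, and otherwise it follows from $\tilde m\{|s|\le1/4\}\ge1/C$. By
Lemma \ref{eval}(2), $m_{F^0}$ is concentrated at $0$. Lemma
\ref{eval}(1), applied to $F$ and to $F^0$, now gives $e(s_0\gamma)=1$
for two incommensurable lengths $\gamma$. This is impossible.
\done

\section{Overlaps}

An \emph{overlap} is a triple $(a,b,w)$ such that a tile of type $a$
starting at $0$ meets a tile of type $b$ starting at $w$ in an interval
of positive length. It is a \emph{coincidence} if $a=b$ and $w=0$.
Following \cite{S}, we inflate and subdivide both tiles, which cuts the
inflated interval into new overlaps. Choosing one of them with
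probability proportional to its length defines a Markov chain on the set
of all overlaps. The offsets satisfy
\begin{equation}\label{step}
w_{n+1}=\theta w_n+\xi_n ,
\end{equation}
where $\xi_n$ lies in a fixed finite subset of $\Gamma$. It is the
difference between the positions of the two chosen tiles within their
parents.

The coincidences form a closed class. Let $\pi_n^\gamma$ be the law of
the overlap at the origin between $x$ and $x-\theta^n\gamma$, for a
random $x\in\calT_0$. Then $\pi^\gamma_n$ is the law at time $n$ of the
chain started from $\pi_0^\gamma$, and $c(\gamma)$ is the probability
that it reaches a coincidence. So $c(\theta\gamma)=c(\gamma)$, and $c$
vanishes outside $\Q\Gamma$. It is positive at the displacement between
any two tiles of the same type.

For each conjugate $\lambda\ne\theta$ of $\theta$, fix an injective
$\Q$-linear map $\gamma\mapsto\gamma^*$ from $\Q\Gamma$ to $\C$ with
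$(\theta\gamma)^*=\lambda\gamma^*$. Also fix $\alpha\in(0,1)$ such that
$|\lambda|<\theta^{1-\alpha}$ for all these $\lambda$. The frequency of
each tile type in an interval of length $R$ is then within
$CR^{-\alpha}$ of its limit.

\begin{lem}\label{finite}
Every positive recurrent class is finite, and its offsets lie in
$\Q\Gamma$.
\end{lem}

\demo{Proof.} A recurrent offset $w$ satisfies
$(\theta^n-1)w\in\Gamma$ for some $n\ge1$. So all offsets in the class
lie in one group $q^{-1}\Gamma$. If $|\lambda|\ne1$, summing
\eqref{step} around a loop gives $|w^*|\le C$.

Suppose that $|\lambda|=1$. Start the chain at a state with offset $w$
and overlap length $\ell$, and let $\tau$ be the time of first return.
The positions of the two chosen tiles within their parents have the same
limiting law, so
$|\E\xi_n^*|\le C\min(1,(\theta^n\ell)^{-\alpha})$. Thus the series
$Z=\sum_n\lambda^{-n-1}\E\xi^*_n$ converges absolutely, and
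$|Z|\le C\log(C/\ell)$. Since $\E\tau<\infty$, the strong Markov
property and Abel summation give
\[
(1-\E\lambda^{-\tau})Z=\E\sum_{n<\tau}\lambda^{-n-1}\xi^*_n
=(\E\lambda^{-\tau}-1)\,w^* .
\]
As $\lambda$ is not a root of unity, $\E\lambda^{-\tau}\ne1$, and so
$w^*=-Z$.

Let $H$ be the largest of the $|w^*|$ over all conjugates. Now $\ell$ is
a nonzero element of $q^{-1}\Gamma$ whose conjugates are at most
$C(1+H)$. Taking its norm gives $\ell\ge(1+H)^{-d}/C$. Hence
$H\le C\log(2+H)$, which bounds $H$. Only finitely many elements of
$q^{-1}\Gamma$ have all their conjugates bounded.
\done

We want to show that the coincidences are the only such class. This is
related to the question, studied by Barge and Gambaudo \cite{BG}, of
whether geometric realization is almost everywhere one-to-one. We begin
with some linear algebra.

A \emph{cycle} is a locally finite family $Y$ of tiles with real
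weights, such that at each point the tiles that end and the tiles that
start have the same total weight. The total weight above a generic point
is then a constant, the \emph{flux}. Given compactly supported functions
$H_a\in L^2(\R)$, put
\[
H_Y(t)=\sum_{T\in Y}\operatorname{weight}(T)\,\chi(t_T)\,H_{a(T)}(t-t_T),
\]
where $t_T$ is the left endpoint of $T$ and $a(T)$ is its type.

\begin{lem}\label{cycle}
Let $Y$ be a cycle with nonzero flux, and suppose that $H_Y=0$. Suppose
that $Y$ looks the same near the points $p,p+L_0v_1,\dots,p+L_0v_d$, out
to a radius that is large compared with the tiles and the supports of
the $H_a$. If $v_1,\dots,v_d\in\Z^d$ are linearly independent, then
$\hat H_aE_b=\hat H_bE_a$ for all letters $a,b$.
\end{lem}

\demo{Proof.} We may take $p=0$ and $\gamma_i=L_0v_i>0$. Let $B_{ai}(z)$
be the sum of $\operatorname{weight}(T)\chi(t_T)e(-zt_T)$ over the tiles
of type $a$ with $0\le t_T<\gamma_i$.

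Since $H_Y=0$, the part of this sum with $t_T<0$ is a compactly
supported function $\tau$, determined by $Y$ near $0$. The part with
$t_T<\gamma_i$ is therefore $\chi(\gamma_i)\tau(\cdot-\gamma_i)$.
Subtracting gives the first of the identities
\begin{equation}\label{two}
\sum_a\hat H_aB_{ai}=\hat\tau E_{\gamma_i},\qquad
\sum_aE_aB_{ai}=SE_{\gamma_i}.
\end{equation}
The second is obtained by telescoping. Here $S(z)$ is the sum of
$\operatorname{weight}(T)\chi(t)e(-zt)$ over the tiles $T$ with
$t_T<0\le t$, where $t$ is the right endpoint of $T$.

Regard $S$ and the $B_{ai}$ as elements of the group ring $\C[\R]$, by
writing $[t]$ for $\chi(t)e(-zt)$. A nonzero element gives a nonzero
function of $z$. The coefficients of $S$ add up to the flux, so $S\ne0$.

Since the $\ell_a$ are independent over $\Q$, there is an additive map
$\R\to\R$ that sends $\ell_a$ to $1$ and the other tile lengths to $0$.
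Extend it linearly to $\C[\R]$, and apply it to the second identity in
\eqref{two}. We find that the coefficients of $B_{ai}$ add up to the
flux times the $a$-th entry of $v_i$. So the coefficients of $\det B$
have nonzero sum, and $\det B\ne0$. Now \eqref{two} gives
$S\hat H_a=\hat\tau E_a$ for all $a$.
\done

\begin{thm}\label{coinc}
The coincidences form the only positive recurrent class.
\end{thm}

\demo{Proof.} Suppose that $\calC$ is another one. By Lemma
\ref{finite} it is finite. Run the stationary chain on $\calC$ in both
time directions, recording which piece is chosen at each step. Its past
gives nested overlaps of supertiles of all orders, in each of which the
origin is uniformly distributed. Almost surely they exhaust $\R$. We
obtain a random pair of distinct tilings $(x,y)$, whose law is invariant
under translation and under $\sigma$.

Given $x$, the state at order $n$ determines $y$ on the overlap of that
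order. So the conditional law of $y$ given $x$ is carried by at most
$\#\calC$ points, and the same holds with $x$ and $y$ exchanged.
Symmetrize the law of $(x,y)$, let $p_x$ be the resulting conditional
measures, and put
\[
(Ju)(x)=\sum_yp_x(y)\,u(y).
\]
This is a self-adjoint Markov operator on $L^2(\calT_0)$. It commutes
with translation and with $\sigma$, and it is not the identity. Let
$\zeta\ne1$ be a point of its spectrum. Then
\[
Y(x)=\sum_yp_x(y)\,y-\zeta x
\]
is a cycle with flux $1-\zeta\neq0$.

By ergodicity, the list of masses $p_x(y)$ is almost surely constant.
Hence the patch of $Y(x)$ of a given radius about a vertex of $x$ takes
finitely many values. It is a measurable function on the subshift. So,
except with probability tending to $0$, it is determined by the type of
the supertile of order $n$ containing the vertex and by the position in
that supertile. Choose a patch with tiles of one type at
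$0,L_0v_1,\dots,L_0v_d$, where the $v_i$ are independent, and inflate it
$n$ times. The vertices in the first of the resulting supertiles have
frequency bounded below. It follows that, for any given radius, $Y(x)$
has the repetitions needed in Lemma \ref{cycle} with positive
probability.

Since $\theta$ is not Pisot, $\calT_0$ is weakly mixing \cite{S}. Choose
unit vectors $u_k$ with $\|(J-\zeta)u_k\|\to0$. We may take each $u_k$
to be local, and to depend only on the type of the supertile of some
order containing the origin and the position in it. The means of the
$u_k$ tend to zero, so the continuous part of $m_{u_k}$ has mass tending
to $1$. We can therefore apply Lemma \ref{select}(1) to $m=m_{u_k}$ and
$\nu=m_{(J-\zeta)u_k}$, with $\delta=\delta_k\to0$. By Lemma
\ref{nondeg}, the magnifications $F_k$ converge along a subsequence to a
nondegenerate function $F$.

The function $\sum_yp_x(y)(F_k)_y-\zeta(F_k)_x$ is the magnification of
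$(J-\zeta)u_k$, so its mean square is at most $C\delta_k$. This mean
square is a finite sum of integrals over patches of $Y(x)$, and it
passes to the limit. Thus, for almost every $x$,
\begin{equation}\label{kill}
\sum_yp_x(y)F_y-\zeta F_x=0 .
\end{equation}

We next write $F$ in a form to which Lemma \ref{cycle} applies. Take
$R$-blocks with $R$ large. Let $B_{ai}(z)$ be the sum of
$\chi(t_T)e(-zt_T)$ over the tiles of type $a$ in a block of type $i$
starting at $0$. The population vectors of the blocks span $\R^d$, so
some $d\times d$ minor $\Delta$ of $B$ is not identically zero.

By the choice of $u_k$, each $F_k$ has the form $x\mapsto H_x$, for
functions $H_a$ with supports bounded independently of $k$. Cutting as
in \eqref{cut}, its block functions have transforms
$\sum_a\hat H_aB_{ai}+\hat\tau E_i$, where $B$ and $E_i$ are formed with
the character of $F_k$. Since $E_i=\sum_aE_aB_{ai}$, the row vector of
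these transforms lies in the row space of $B$. The corresponding minors
of order $d+1$ vanish, and they continue to vanish in the limit.

By Cramer's rule, the block functions $G_i$ of $F$ therefore satisfy
$\Delta\hat G_i=\sum_a\hat H_aB_{ai}$, for new compactly supported
functions $H_a\in L^2$. Let $\psi$ be the finitely supported measure
with $\hat\psi=\Delta$. Then $\psi*F_y=H_y$ for every tiling $y$, and
\eqref{kill} gives $H_{Y(x)}=0$. By Lemma \ref{cycle},
$\hat H_aE_b=\hat H_bE_a$. So convolving $H_y$ with the measure whose
transform is $E_b$ gives a sum that telescopes to zero. Thus a nonzero
finitely supported measure annihilates $F$, contrary to Lemma
\ref{eval}(2).
\done

It follows that $\pi^\gamma_n(o)\to0$ for every overlap $o$ that is not
a coincidence. When $\sigma$ is not Salem we can say more.

\begin{lem}\label{atoms}
Suppose that some conjugate $\lambda\ne\theta$ has $|\lambda|>1$.
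\begin{enumerate}
\item For each $\gamma\in\Q\Gamma$, we have $\pi_n^\gamma(o)\to0$
uniformly over the overlaps $o$ that are not coincidences.
\item The numbers $\rho>0$ with $c(\rho\,\cdot)=c$ form a cyclic group.
\end{enumerate}
\end{lem}

\demo{Proof.} Subdivide each $x\in\calT_0$ into tiles of all negative
orders. As in \cite{DT}, the rule $\Phi_x(q)-\Phi_x(p)=(q-p)^*$, for
vertices $p,q$ of any order, defines a continuous function $\Phi_x$ up
to a constant. Its oscillation on a tile of order $-n$ is at most
$C|\lambda|^{-n}$. Since $|\lambda|<\theta$, its difference quotients
are unbounded on every interval.

For any $\ell>0$, there are only finitely many overlaps of length at
least $\ell$ on which $\Phi_x-\Phi_y$ is constant. Otherwise, comparing
nearby offsets, we would find arbitrarily small $t\ne0$ for which
$\Phi_y(\cdot+t)-\Phi_y$ is constant on a fixed interval. Then $\Phi_y$
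would be affine there.

Now suppose that $\Phi_x-\Phi_y$ is constant on a set with a density
point at $0$. For every limit point of $(\sigma^nx,\sigma^ny)$, this
difference is constant on $\R$. Each tile contains an overlap of
definite length, so the offsets in these limit pairs lie in a fixed
finite set. The offset at the origin between $\sigma^nx$ and $\sigma^ny$
is thus an element of a finite set plus an error $\epsilon_n\to0$. By
\eqref{step}, $\epsilon_{n+1}=\theta\epsilon_n$ for large $n$, so
$\epsilon_n$ is eventually zero. Hence the chain stays in a finite set.
By Theorem \ref{coinc}, a chain that stays in a finite set almost surely
reaches a coincidence.

Put $D_\gamma=\Phi_x(\gamma)-\Phi_x(0)$, for random $x$. Apply the last
paragraph to $y=x-\gamma$, and use Fubini's theorem. We find that
$D_\gamma$ has no atoms on the event that no coincidence is reached. If
one is reached, then $D_\gamma=\gamma^*$.

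For $\gamma\in\Q\Gamma$, the overlap at time $n$ determines $D_\gamma$
to within $C|\lambda|^{-n}$. The probability that the first coincidence
occurs after time $n$ tends to zero. This proves (1).

For every real $\gamma$, we have shown that $c(\gamma)$ is the largest
mass of an atom of the law of $D_\gamma$. This law is weakly continuous
in $\gamma$, so $c$ is upper semicontinuous. For small $\epsilon>0$ the
set $\{\gamma>0:c(\gamma)\ge\epsilon\}$ is therefore nonempty, countable
and closed in $(0,\infty)$. It cannot be invariant under a dense group
of dilations. This proves (2).
\done

\begin{prop}\label{limit}
Let $P$ be admissible for $(\calT_0,\chi)$, let $\gamma\in\R$, and put
\[
\epsilon_n=\bigl|P(\theta^n\gamma)-\chi(\theta^n\gamma)\,c(\gamma)\bigr| .
\]
Then $\epsilon_n\to0$. For fixed $\gamma\in\Q\Gamma$, the averages
$N^{-1}\sum_{n\le N}\epsilon_n$ tend to zero uniformly over all $\chi$
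and all $P$ with a given constant. If $\sigma$ is not Salem, then
$\epsilon_n$ itself tends to zero with this uniformity.
\end{prop}

\demo{Proof.} The number $\eta_{ij}(\theta^n\gamma-w)$ is the density of
points $p$ such that $x$ has a block of type $i$ at $p$, and
$y=x-\theta^n\gamma$ has one of type $j$ at $p-w$.

The supertiles of order $\lfloor n/2\rfloor$ common to $x$ and $y$ cover
a fraction $c(\gamma)+o(1)$ of the line. The points $p$ that lie well
inside them contribute $c(\gamma)\eta_{ij}(-w)+o(1)$. Points near their
ends contribute $o(1)$, and so do the remaining tiles common to $x$ and
$y$. For any other $p$, the tile of $x$ starting at $p$ contains an
overlap of definite length that is not a coincidence. Its offset differs
from $-w$ by an element of a fixed finite set. Therefore, uniformly in
$|w|\le C$,
\[
|\eta_{ij}(\theta^n\gamma-w)-c(\gamma)\eta_{ij}(-w)|\le
o(1)+C\sum_{o\in O(w)}\pi_n^\gamma(o),
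\]
where $O(w)$ consists of at most $C$ overlaps, none a coincidence.

Insert this in \eqref{adm}, and use $P(0)=1$. The terms with
$|\kappa_{ij}(w)|\le\epsilon$ contribute at most $C\epsilon$ to
$\epsilon_n$, and there are at most $C\epsilon^{-4}$ other terms. So
Theorem \ref{coinc} gives the first claim, and Lemma \ref{atoms}(1)
gives the last.

By \eqref{step}, for each $k$ only finitely many overlaps can recur
within $k$ steps. Any other overlap is visited at most $N/k+1$ times in
$N$ steps. Hence $N^{-1}\sum_{n\le N}\pi_n^\gamma(o)\to0$ uniformly over
the non-coincidences $o$, which gives the second claim.
\done

\section{Spectral rigidity}

Fix two self-similar spaces $\calT_0$ and $\calT_0'$. Call $\rho>0$
\emph{resonant} if the tiling spaces with lengths $L_0$ and $\rho L_0'$
carry nondegenerate equivariant functions with the same spectral
measure.

\begin{lem}\label{resonant}
If some number is resonant, then $\theta^k=\theta'^{\,l}$ for some
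$k,l\ge1$. The resonant numbers lie in finitely many cosets of the group
generated by $\theta'$.
\end{lem}

\demo{Proof.} We first show that only finitely many
$\rho\in[1/\theta',1]$ are resonant by means of functions of range $3$.
Fix $\gamma\ne0$ with $c(\gamma)>0$, and let $P$ be given by Proposition
\ref{sharp}. By Proposition \ref{limit}, for all $N$ larger than a bound
independent of $\rho$, at least $N/2$ of the integers $n\le N$ satisfy
\[
|P(\theta^n\gamma)|\ge c(\gamma)/2 .
\]

Now use formula \eqref{adm} for the second space, with kernels
$\kappa'_{ij}$. The supports of its pair frequencies lie in $\rho\Lambda$,
for a fixed locally finite set $\Lambda$. There is $\epsilon>0$,
independent of $\rho$, such that each of these numbers $\theta^n\gamma$
lies in $w+\rho\Lambda$ for some $w$ with
$\max_{i,j}|\kappa'_{ij}(w)|>\epsilon$. The number of such $w$ is
bounded. So for a fixed large $N$, two values $n<n'\le N$ share the same
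$w$. Then
\[
0\ne(\theta^{n'}-\theta^n)\gamma=\rho(t'-t),
\]
where $t$ and $t'$ lie in a fixed finite subset of $\Lambda$. This leaves
finitely many $\rho$.

Let $\rho$ be any resonant number. Pass to supertiles of orders $k$ and
$l$ in the two spaces, and shrink both by $\theta^{-k}$. This shows that
$\rho\theta'^{\,l}\theta^{-k}$ is resonant, by means of functions of
range $3$ if $k$ is large. For each large $k$ some $l$ puts this number
in $[1/\theta',1]$, and hence in the finite set just found. Two
different $k$ must give the same number, so $\theta$ and $\theta'$ have
a common power. The second claim follows.
\done

\demo{Proof of Theorem \ref{main}.} Local functions are dense. So there
are local functions $u$ on $\calT_f$ and $u'$ on $\calT'_g$ whose
spectral measures have continuous parts that are not mutually singular.
By the differentiation theorem there is an uncountable set $\Omega$ with
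the following property. Each $\omega\in\Omega$ is typical for $m_u$, and
for some $b=b(\omega)>0$ the measure $\nu=|b\,m_{u'}-m_u|$ satisfies
\[
\nu(B(\omega,r))/m_u(B(\omega,r))\to0\qquad\text{as }r\to0 .
\]
So at $\omega$ we may apply Lemma \ref{select} with any $\delta>0$.

We first prove (1). Fix $\omega\in\Omega$, and apply Lemma
\ref{select}(1) with $\delta\to0$ and $n\to\infty$. Magnify $u$ and
$\sqrt b\,u'$ at the resulting $(\omega',\theta^n)$, with filter
$\psi_0'$ and the same normalization. For $u'$ use supertiles of the
order $n'$ with $\theta'^{\,n'}\le\theta^n<\theta'^{\,n'+1}$. The
spectral measures of the two magnifications differ by $O(\delta)$ in
total variation, even after multiplication by $1+s^2$. By Lemmas
\ref{compact} and \ref{nondeg}, we get nondegenerate limits with the
same spectral measure. So some number is resonant, and $\theta$ and
$\theta'$ have a common power.

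Replace $\sigma$ and $\sigma'$ by powers so that $\theta=\theta'$. This
does not change $L_0$, $L_0'$, $c$ or $c'$. In the construction above we
now have $n'=n$, so $\rho=1$ is resonant. Propositions \ref{sharp} and
\ref{limit} give
\[
c(\gamma)=\lim_{n\to\infty}|P(\theta^n\gamma)|=c'(\gamma)
\qquad\text{for all }\gamma\in\R ,
\]
which proves (1).

The set where $c$ is positive spans $\Q\Gamma$. So $\Q\Gamma=\Q\Gamma'$,
and there is a unique $A\in GL_d(\Q)$ with $L_0=L_0'A$. Since
$L_0'AM=\theta L_0=L_0'M'A$, we have $AM=M'A$. To see (3), fix
eigenvectors for the two substitutions once and for all, and write $L_0$
and $L_0'$ as multiples of them. The ratio of the two multipliers is
resonant for the fixed eigenvectors, and it determines $A$. Multiplying
this ratio by a power of the original $\theta'$ multiplies $A$ on the
left by a power of the original $M'$. So (3) follows from Lemma
\ref{resonant}.

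It remains to prove that $(L-L'A)M^n\to0$. Choose $v\ne0$ such that
$\gamma=L_0v$ has $c(\gamma)>0$, and put
\[
\beta_n=(L-L'A)M^nv .
\]
The vector $L-L'A$ has no Perron--Frobenius component, so
$\beta_n=o(\theta^{(1-\alpha)n})$. We claim that
\begin{equation}\label{mod1}
e(\omega\beta_n)\to1\qquad\text{for every }\omega\in\Omega .
\end{equation}

Take any sequence $n_i\to\infty$. Apply Lemma \ref{select}(2) at the
scales $\theta^{n_i}$, with $\delta\to0$, and magnify both functions
with filter $\psi_0$. Along a subsequence we get nonzero functions $F$
and $F'$ of range $3$ on $\calT_0$ and $\calT_0'$, with $m_F=m_{F'}$. The
frequencies used are within $\theta^{-(1-\alpha)n_i}$ of $\omega$. So by
\eqref{char} their characters satisfy
\begin{equation}\label{phase}
\chi'(\theta^k\gamma)\overline{\chi(\theta^k\gamma)}
=\lim_ie(\omega\beta_{n_i+k}),\qquad k\ge0 .
\end{equation}

The left side tends to $1$ as $k\to\infty$. If $F$ and $F'$ are
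nondegenerate, this follows from Propositions \ref{sharp} and
\ref{limit}, because $c(\gamma)=c'(\gamma)>0$. If they are plane waves,
Lemma \ref{eval}(1) shows that it equals $1$ for all $k\ge k_0$. Here
$k_0$ depends only on $\gamma$, since for large $k$ both tilings have a
patch of radius $3$ that repeats with displacement $\theta^k\gamma$.

If $\sigma$ is not Salem, then neither is $\sigma'$, and this
convergence is uniform over all sequences $n_i$. So for each
$\epsilon>0$ there is $k$ such that every limit point of
$e(\omega\beta_{n+k})$, as $n\to\infty$, is within $\epsilon$ of $1$.
This proves \eqref{mod1}.

If $\sigma$ is Salem, then $\beta_n=\beta^0_n+o(1)$, where $\beta_n^0$
is a linear combination of $n$-th powers of the eigenvalues of modulus
one. Choose $n_i$ so that the $n_i$-th powers of all these eigenvalues
tend to $1$. The right side of \eqref{phase} is then
$e(\omega\beta^0_k)$, and \eqref{mod1} follows again.

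We finish with the classical argument of Pisot, as in \cite[Section
2]{CS}. By \eqref{mod1}, the integers nearest to $\omega\beta_n$
eventually satisfy the recurrence given by the characteristic polynomial
of $M$. There are only countably many such tails of integer sequences.
So two distinct points $\omega,\omega'\in\Omega$ give the same tail, and
$(\omega-\omega')\beta_n\to0$. Hence $\beta_n\to0$. Since
$v,Mv,\dots,M^{d-1}v$ span $\R^d$, we conclude that $(L-L'A)M^n\to0$.
\done

\begin{cor}\label{same}
Let $\sigma$ be irreducible and not Pisot, and fix $f$. The spaces
$\calT_g$ that are not spectrally disjoint from $\calT_f$ fall into
finitely many topological conjugacy classes. If $\sigma$ is not Salem,
then for each of them the matrix $A$ of Theorem \ref{main} satisfies
$A^p=M^q$ for some $p\ge1$ and $q\in\Z$.
\end{cor}

\demo{Proof.} Here $\theta=\theta'$, so no powers are needed and $A$
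commutes with $M$. If two choices of $g$ have matrices $A$ that differ
by a power of $M$, then their length vectors satisfy \eqref{CS}. This
proves the first claim.

Write $L_0'=\rho L_0$. Then $c'=c(\cdot/\rho)$, so the equality $c=c'$
says that $c$ is invariant under dilation by $\rho$. By Lemma
\ref{atoms}(2), $\rho$ and $\theta$ lie in one cyclic group of
dilations. When we identify $\Q^d$ with $\Q\Gamma$, the matrices $A$ and
$M$ become multiplication by $1/\rho$ and by $\theta$. This proves the
second claim.
\done

\demo{Proof of Theorem \ref{dichotomy}.} Suppose that the two spaces are
not spectrally disjoint. The cyclic group in the last proof preserves
$\Q\Gamma$, so it lies in $\Q(\theta)$. As $\theta$ is not a proper
power, it generates this group. Hence $A=M^{-j}$ for some $j$, and
Theorem \ref{main}(2) becomes \eqref{CS}.
\done

For two different substitutions we have the following converse.

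\begin{prop}\label{converse}
Let $\sigma$ and $\sigma'$ be irreducible, with all eigenvalues of $M$
outside the unit circle, and let $\calT_f$ be weakly mixing. Then
$\calT_f$ and $\calT'_g$ fail to be spectrally disjoint if and only if
conditions (1) and (2) of Theorem \ref{main} hold.
\end{prop}

\demo{Proof.} Suppose that (1) and (2) hold. Since $M$ is expanding,
$L=L'A$, and so $L_0=L_0'A$. Let $\Lambda=\Z^d+A^{-1}\Z^d$, and consider
\[
\mu=\sum_{v\in\Lambda}c(L_0v)\,\delta_{Lv}
=\sum_{v'\in A\Lambda}c'(L_0'v')\,\delta_{L'v'} .
\]
By \eqref{step}, an overlap with offset in $L_0\Lambda$ can lead to a
coincidence only if all conjugates of the offset are bounded. There are
finitely many such overlaps. Conditioning on the initial overlap, we get
\[
c(L_0v)=\sum_{a,b,w}h_{ab}(w)\,n_{ab}(v+w),\qquad v\in\Lambda .
\]
Here each $h_{ab}$ is finitely supported on $\Lambda$, and $n_{ab}(z)$ is
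the frequency in the subshift of a letter $a$ followed by a letter $b$
at a displacement with population vector $z$.

So $\mu$ is a finite combination of translates of the pair correlation
measures of $\calT_f$. In the same way it is such a combination for
$\calT'_g$. It is a nonzero measure with locally finite support. If
$\psi$ is continuous, nonnegative and nonzero with small support, then
$\mu*\psi*\psi$ is a nonconstant function. It is a finite sum of matrix
coefficients of either flow. It is therefore the Fourier transform of a
complex measure that is not concentrated at $0$ and is absolutely
continuous with respect to both maximal spectral types. By weak mixing,
this measure has a nonzero continuous part.
\done

\noindent{\bf Examples}

\begin{enumerate}
\item The substitution $a\to abbb$, $b\to a$, studied in \cite{BFGR},
has eigenvalues $(1\pm\sqrt{13})/2$, both outside the unit circle. The
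norm of $\theta$ is $-3$, so $\theta$ is not a proper power. Thus
$\calT_f$ and $\calT_g$ are conjugate if $L'=LM^j$ for some integer $j$,
and spectrally disjoint otherwise. An arbitrarily small change in the
tile lengths makes the continuous diffraction singular with respect to
what it was before.

\item The substitution $a\to abbbbb$, $b\to a$ has
$\theta=(1+\sqrt{21})/2$. No power of this number lies in
$\Q(\sqrt{13})$. Every tiling space of this substitution is therefore
spectrally disjoint from every tiling space of the first example. Taking
all lengths equal to $1$, we see that the two subshifts also have
mutually singular continuous spectra.

\item Let $\sigma$ be irreducible and neither Pisot nor Salem. Compare
$\calT_f$ with its rescaling $\calT_{\rho f}$, where $\rho\ne1$. If they
are not spectrally disjoint, then Corollary \ref{same} gives
$\rho^p=\theta^q$ and $A^p=M^{-q}$, with $q\ne0$. The matrix $\rho A$
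has the eigenvalue $1$ only in the Perron--Frobenius direction, so
$(L-L_0)M^n\to0$. Thus, unless $\calT_f$ is conjugate to $\calT_0$ by
\eqref{CS}, it is spectrally disjoint from all its nontrivial
rescalings.

\item The hypothesis on $\theta$ in Theorem \ref{dichotomy} cannot be
dropped. The square of the substitution in the first example has the
same tiling spaces. So $L$ and $LM$ give conjugate, and for irrational
length ratios weakly mixing, flows, although they are not related by a
power of $M^2$.
\end{enumerate}

\end{document}
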